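\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{{\mathcal H}^{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\lb}{\lambda_{1,\beta}}
\newcommand{\lex}{\ell_{\rm e}}
\newcommand{\lin}{\ell_{\rm i}}
\newcommand{\Bz}{{\mathcal B}_z}

\title[Polygonal Faber-Krahn inequality for the Robin Laplacian]{The polygonal Faber-Krahn inequality for the Robin Laplacian: many sides or small parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the regular $n$-gon is the unique minimizer of the first Robin eigenvalue among all simple polygons, convex or not, with area $\pi$ and at most $n$ sides, provided that the Robin parameter satisfies $\beta(1+\beta)^{12}\le c_0n$ for an absolute constant $c_0$. This establishes the Robin form of the P\'olya-Szeg\H o conjecture for every $\beta>0$ when $n$ is large, and for all $n\ge3$ when $\beta$ is below a universal threshold. The inequality comes with a remainder term.
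\end{abstract}

\maketitle

\section{Introduction and Main result}

Let $\beta>0$ and let $\Omega\subset\R^2$ be a bounded Lipschitz domain with outer normal $\nu$. We write $\lb(\Omega)$ for the lowest eigenvalue of
\[
\left\{
\begin{array}{ll}
-\Delta u=\lambda u&\mbox{in }\Omega,\\[1mm]
\partial_\nu u+\beta u=0&\mbox{on }\partial\Omega.
\end{array}\right.
\]
By the theorem of Bossel \cite{Bo} and Daners \cite{Da}, the disc has the smallest eigenvalue among domains of given area.

Call \emph{$n$-gon} the interior of a simple closed polygonal line with at most $n$ sides, and let $P_n$ be the regular one of area $\pi$, centred at the origin. The Robin form of the P\'olya-Szeg\H o conjecture asserts that
\begin{equation}\label{PS}
\lb(P)\ge\lb(P_n)\qquad\mbox{for every $n$-gon $P$ of area $\pi$.}
\end{equation}
Fixing the area is no restriction, since $\lb(tP)=t^{-2}\lambda_{1,t\beta}(P)$. In this paper we prove \eqref{PS} in a range of parameters which contains, for each $\beta$, all but finitely many $n$.

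\begin{theorem}\label{main}
There are absolute constants $c_0,c>0$ with the following property. Let $n\ge3$ and $\beta>0$ satisfy
\begin{equation}\label{range}
\beta(1+\beta)^{12}\le c_0\,n .
\end{equation}
Then every $n$-gon $P$ of area $\pi$ satisfies
\begin{equation}\label{quant}
\lb(P)-\lb(P_n)\ge \frac{c\,\beta}{(1+\beta)^2}\cdot
\begin{cases}
\min\{\Per(P)-\Per(P_n),\,1\}&\mbox{if $P$ is convex,}\\
n^{-3}&\mbox{if $P$ is not convex.}
\end{cases}
\end{equation}
In particular \eqref{PS} holds, with equality only if $P$ is congruent to $P_n$.
\end{theorem}

\begin{corollary}
{\rm (i)} For every $\beta>0$, the regular polygon is the unique minimizer in \eqref{PS} for all sufficiently large $n$.

{\rm (ii)} There is an absolute $\beta_0>0$ such that the same is true for all $n\ge3$ and all $\beta\le\beta_0$.
\end{corollary}

We do not prove \eqref{PS} outside the range \eqref{range}. In particular, the theorem says nothing about the Dirichlet limit $\beta\to\infty$ at fixed $n$.

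For the Dirichlet condition the question was raised by P\'olya and Szeg\H o \cite{PSz}, who answered it for triangles and quadrilaterals by Steiner symmetrization. We refer to Bogosel and Bucur \cite{BB} for $n\ge5$. The analogous statement for the Cheeger constant was proved by Bucur and Fragal\`a \cite{BF}.

For the Robin condition, symmetrization is not available, because the eigenfunction does not vanish on the boundary; see \cite{BFK,La} for this circle of questions. The closest results known to us concern special families of polygons. The square is optimal among rectangles (Freitas and Kennedy \cite{FK}, see also Laugesen \cite{La}). Recently Gui, Hu, Li and Yang \cite{GHLY} obtained a quantitative Robin theorem of P\'olya-Szeg\H o type for tangential polygons. We are not aware of an earlier proof of \eqref{PS} in the class of all $n$-gons, for any $n\ge4$ and any $\beta>0$.

Our starting point is the proof of the quantitative Faber-Krahn inequality by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT}. They observed that the argument of Bossel and Daners leaves a remainder, namely $\beta$ times the isoperimetric deficit, weighted by the squared infimum of the eigenfunction. To prevent this weight from degenerating, they select a subset of the domain by means of a volume penalization and discard the region where the eigenfunction is small; the underlying truncation argument is that of \cite{CK}. We use both ideas, with a polygonal deficit in place of the isoperimetric one. This requires more precision: the eigenvalues of $P_n$ and of the disc differ by $O(n^{-2})$, whereas the loss of one side costs only $O(n^{-3})$.

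\medskip
\noindent{\bf Strategy of the proof.} We suppress here the dependence on $\beta$.

\begin{itemize}
\item {\bf Step 1.} We run the Bossel-Daners argument with a multiplier which is allowed to exceed $\beta$, and apply the Wulff inequality to the level sets. This gives a lower bound for $\lb(P)$ which is sharp up to $O(n^{-4})$. Its remainder selects a polygon $A\subset P$ of almost full area and almost optimal perimeter.

\smallskip
\item {\bf Step 2.} From $A$ we deduce \eqref{quant} up to an error $O(n^{-4})$. This excludes all polygons which are not convex, and all convex ones except those very close to $P_n$.

\smallskip
\item {\bf Step 3.} Near $P_n$ the problem depends holomorphically on the polygon, in a complex neighbourhood much larger than the region left by Step 2. Symmetry and Cauchy's estimates then remove the error, with no computation of a Hessian.
\end{itemize}

\medskip
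The Wulff inequality was combined with the Bossel-Daners method in \cite{DG}, for anisotropic operators. Here the operator is the Laplacian, and the Wulff shape is built from the normals of $P$. The geometric lemmas rest on classical arguments of Lhuilier and Hurwitz; see \cite{IN} for other stability estimates for the polygonal isoperimetric inequality.

\section{The Robin eigenvalue problem}

The letters $c,C$ denote positive \emph{absolute} constants, which may change from line to line, and $O(X)$ is a quantity of modulus at most $CX$. We put
\[
b=1+\beta,\qquad \alpha=\frac\pi n,\qquad \gamma_k=\Big(\frac k\pi\tan\frac\pi k\Big)^{1/2},\qquad\gamma=\gamma_n .
\]
The polygon $P_n$ has perimeter $2\pi\gamma$, inradius $p_*=1/\gamma$ and half-side $s_*=p_*\tan\alpha$. Moreover $B_{1/2}\subset P_n\subset B_2$, where $B_r$ is the centred disc of radius $r$. The Taylor series of the tangent gives
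\begin{equation}\label{gamma}
1<\gamma\le1+Cn^{-2},\qquad cn^{-3}\le\gamma_{n-1}-\gamma_n\le Cn^{-3}\quad(n\ge4).
\end{equation}
Recall that $\lb(\Omega)$ is the minimum of
\[
Q_\Omega(v)=\int_\Omega|\nabla v|^2dx+\beta\int_{\partial\Omega}v^2\,d\Hm
\]
over $v\in H^1(\Omega)$ with $\int_\Omega v^2=1$, and that there is a nonnegative minimizer.

\medskip
\noindent{\bf The eigenvalue on discs.} We compare polygons with discs carrying the larger parameter $\gamma\beta$. Set
\[
\mu_R=\lambda_{1,\gamma\beta}(B_R),\qquad\mu=\mu_1,\qquad
\psi_R(r)=\sqrt{\mu_R}\,\frac{J_1(\sqrt{\mu_R}\,r)}{J_0(\sqrt{\mu_R}\,r)} .
\]
Thus $\psi_R=-u'/u$ for the eigenfunction $u=J_0(\sqrt{\mu_R}\,r)$, and $\psi_R(R)=\gamma\beta$.

\begin{lemma}\label{disc}
For $0<r\le R\le1$ we have
\begin{equation}\label{riccati}
2\pi r\,\psi_R(r)-\int_{B_r}\psi_R(|x|)^2dx=\mu_R\,\pi r^2,\qquad 0\le\psi_R(r)\le\gamma\beta\,\frac rR,\qquad\mu_R\ge\frac\mu R .
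\end{equation}
Moreover $c\beta/b\le\mu\le C\beta/b$ and $c/b\le J_0(\sqrt\mu)\le C/b$.
\end{lemma}

\begin{proof}
The identity follows by integrating $(r\psi_R)'=r(\mu_R+\psi_R^2)$. If $j_k$ are the positive zeros of $J_0$, then $\mu_RR^2<j_1^2$ and (see \cite{Wa})
\[
\frac{\psi_R(r)}r=\sum_k\frac{2\mu_R}{j_k^2-\mu_Rr^2},\qquad\sum_kj_k^{-2}=\frac14 .
\]
So $\psi_R(r)/r$ is increasing, which is the second claim. The function $\beta\mapsto\lb(B_1)$ is concave and vanishes at $0$, hence $\mu_R=R^{-2}\lambda_{1,R\gamma\beta}(B_1)\ge\mu/R$.

For $r=R=1$ the series gives $\frac\mu2\le\gamma\beta\le\frac\mu2(1-\mu/j_1^2)^{-1}$, and the bounds on $\mu$ follow. Finally $J_0(\sqrt\mu)=\sqrt\mu J_1(\sqrt\mu)/(\gamma\beta)$, and $J_1(x)/x$ lies between two positive constants on $(0,j_1]$.
\end{proof}

\noindent{\bf Sets with few normals.} We use the Wulff inequality (see \cite[Chapter 20]{Ma}). If $K\subset\R^2$ is a convex body containing the origin in its interior, $h_K$ is its support function, and $E$ is a finite union of polygons, then $\int_{\partial E}h_K(\nu)\,d\Hm\ge2\sqrt{|K||E|}$.

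\begin{lemma}\label{wulff}
Let $k\ge3$.

{\rm (i)} Let $E$ be a finite union of polygons. Split $\partial E$ into two parts of lengths $\ell'$ and $\ell''$, and assume that the outer normal takes at most $k$ values on the first part. Then
\[
\ell'+\frac{\ell''}{\cos(\pi/k)}\ge2\gamma_k\sqrt{\pi|E|}.
\]

{\rm (ii)} A closed polygonal line with at most $k$ edges, possibly self-intersecting, and with signed area $S\ge0$, has length at least $2\gamma_k\sqrt{\pi S}$.
\end{lemma}

\begin{proof}
(i) Let $K$ be the intersection of the centred disc of radius $R=1/\cos(\pi/k)$ with the half-planes $\{x\cdot\nu_j\le1\}$, where $\nu_j$ are the normals in question. Then $h_K(\nu_j)\le1$ and $h_K\le R$. Each half-plane removes from the disc a cap of area $R^2(\frac\pi k-\sin\frac\pi k\cos\frac\pi k)$. Hence $|K|\ge k\tan\frac\pi k=\pi\gamma_k^2$, and the Wulff inequality concludes.

(ii) For $m\ge1$ let $E_m$ be the set where the winding number is at least $m$. Its outer normals are among the $k$ right-hand normals of the edges. The sum of the perimeters of the $E_m$ is at most the length of the line, and $\sum_m|E_m|\ge S$. Apply (i) to each $E_m$ and use the subadditivity of the square root.
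\end{proof}

\noindent{\bf The eigenvalue on regular polygons.} From now on $\Lambda=\lb(P_n)$.

\begin{lemma}\label{upper}
For all $n\ge3$ and $\beta>0$ we have $\Lambda\le\mu+C\beta^2n^{-4}$.
\end{lemma}

\begin{proof}
We test with $u=J_0(\sqrt\mu|x|)$, for which $\int_{P_n}u^2\ge c$. Write $u^2=a_0(|x|^2)$ and $|\nabla u|^2-\mu u^2=f(|x|^2)$. Since $\mu\le C$, on $[0,4]$ we have $a_0'=O(\mu)$ and $a_0'',f'=O(\mu^2)$. On the disc,
\[
\int_{B_1}f(|x|^2)\,dx+2\pi\gamma\beta\,a_0(1)=0.
\]
Subtracting this identity and using $\Per(P_n)=2\pi\gamma$, we get
\[
Q_{P_n}(u)-\mu\int_{P_n}u^2=\Big(\int_{P_n}-\int_{B_1}\Big)f(|x|^2)\,dx+\beta\int_{\partial P_n}\big(a_0(|x|^2)-a_0(1)\big)d\Hm .
\]
The sets $P_n$ and $B_1$ have the same area. Their symmetric difference has area $O(n^{-2})$, and $|x|^2=1+O(n^{-2})$ on it and on $\partial P_n$. So the first term is $O(\mu^2n^{-4})$.

The mean value of $|x|^2$ on $\partial P_n$ is $\frac{\alpha}{\tan\alpha}(1+\frac13\tan^2\alpha)=1+O(n^{-4})$. By Taylor's formula the second term is $O(\beta\mu n^{-4})$. It remains to recall that $\mu\le C\beta$.
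\end{proof}

\section{Proof of Theorem \ref{main}}

Steps 1 and 2 hold for all $n\ge3$ and $\beta>0$. Assumption \eqref{range} is needed only in Step 3.

\medskip
\noindent{\bf Step 1.} Let $P$ be an $n$-gon of area $\pi$. For a finite union of polygons $U\subset P$ we set
\[
\lex(U)=\Hm(\partial U\cap\partial P),\qquad\lin(U)=\Hm(\partial U\cap P).
\]
Lemma \ref{wulff}(i) gives
\begin{equation}\label{rel}
\lex(U)+\frac{\lin(U)}{\cos\alpha}\ge2\gamma\sqrt{\pi|U|}.
\end{equation}
As $\cos\alpha\ge\frac12$, it follows that
\begin{equation}\label{W}
W(U):=\lex(U)+3\lin(U)-2\gamma\sqrt{\pi|U|}\ \ge\ \lin(U).
\end{equation}
We also define
\[
\varepsilon_n=\beta^2(1-\gamma^{-2})\tan^2\alpha=O(\beta^2n^{-4}),\qquad
\omega=\frac{b^2}\beta\big(\lb(P)-\mu+2\varepsilon_n\big).
\]

\begin{proposition}\label{selection}
We have
\begin{equation}\label{lower}
\lb(P)\ge\mu-\varepsilon_n ,
\end{equation}
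so that $\omega>0$. If $\omega\le c$, there is a simple polygon $A\subset P$, with an arbitrary number of sides, such that
\begin{equation}\label{A}
|P\setminus A|+\lin(A)\le C\omega,\qquad\Per(A)\le2\pi\gamma+C\omega .
\end{equation}
\end{proposition}

\begin{proof}
Let $v>0$ be continuous and piecewise affine on a triangulation of $\overline P$, with distinct values at the nodes and with $\int_Pv^2=1$. By density, $Q_P(v)$ can be made arbitrarily close to $\lb(P)$. Set
\[
U_t=\{x\in P:v(x)>t\},\qquad m(t)=|U_t|=\pi r(t)^2 .
\]
The level sets $\{v=t\}$ have measure zero. Hence $r(v(x))$ has the same distribution on $U_t$ as $|x|$ has on $B_{r(t)}$.

Let $g\ge0$ be a bounded Borel function. We integrate the inequality $|\nabla v|^2\ge2g(v)v|\nabla v|-g(v)^2v^2$ and use the coarea and layer cake formulas. This gives
\begin{equation}\label{BD}
Q_P(v)\ge\int_0^\infty2tH(t)\,dt,\qquad
H(t)=\beta\,\lex(U_t)+g(t)\,\lin(U_t)-\int_{U_t}g(v)^2dx .
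\end{equation}
Up to normalization, $H$ is the functional of Bossel and Daners. Note also that $\int_0^\infty2t\,m(t)\,dt=1$.

\smallskip
\emph{Choice of the multiplier.} Define $\tau>0$ by
\begin{equation}\label{tau}
\pi\tau^2\big(\tfrac32\mu+9\beta^2\big)=\tfrac14\mu .
\end{equation}
Then $\tau^2\ge cb^{-2}$ by Lemma \ref{disc}. Also $\pi\tau^2\le\frac16$, so that $R:=r(\tau)>0$. With $\psi=\psi_R$ we choose
\[
g(t)=
\begin{cases}
\psi(r(t))&\mbox{if $t\ge\tau$ and $\psi(r(t))\le\beta$},\\
\beta/\cos\alpha&\mbox{if $t\ge\tau$ and $\psi(r(t))>\beta$},\\
3\beta&\mbox{if $t<\tau$}.
\end{cases}
\]

\smallskip
\emph{The levels $t\ge\tau$.} Write $r=r(t)\le R$. We have
\[
\beta\,\lex(U_t)+g(t)\,\lin(U_t)\ge2\pi r\,\psi(r).
\]
In the first case of the definition of $g$ this is the isoperimetric inequality. In the second case it follows from \eqref{rel} and $\psi\le\gamma\beta$.

By \eqref{riccati}, the second case occurs only at radii larger than $R/\gamma$, and there $g^2-\psi^2\le\beta^2\tan^2\alpha$. Since $(r^2-R^2/\gamma^2)_+\le(1-\gamma^{-2})r^2$, we obtain
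\begin{equation}\label{gsq}
\int_{U_t}g(v)^2dx\le\int_{B_r}\psi^2dx+\varepsilon_nm(t)=2\pi r\,\psi(r)-(\mu_R-\varepsilon_n)m(t).
\end{equation}
Therefore $H(t)\ge(\mu_R-\varepsilon_n)m(t)$.

\smallskip
\emph{The levels $t<\tau$.} We use \eqref{gsq} at the level $\tau$, where $2\pi R\,\psi(R)\le2\gamma\beta\sqrt{\pi m(t)}$. It gives
\begin{align*}
H(t)&\ge\beta W(U_t)+(\mu_R-\varepsilon_n)m(\tau)-9\beta^2\big(m(t)-m(\tau)\big)\\
&\ge\beta W(U_t)+(\mu_R-\varepsilon_n)m(t)-(\mu_R+9\beta^2)\,\pi X,
\end{align*}
where $X=1-R^2=|P\setminus U_\tau|/\pi$.

\smallskip
\emph{The remainder.} Inserting both bounds in \eqref{BD}, we find
\[
Q_P(v)\ge\mu_R(1-\pi\tau^2X)-9\pi\beta^2\tau^2X-\varepsilon_n+\beta\int_0^\tau2tW(U_t)\,dt .
\]
By \eqref{riccati}, $\mu_R\ge\mu(1-X)^{-1/2}\ge\mu(1+X/2)$. The choice \eqref{tau} now yields
\begin{equation}\label{remainder}
Q_P(v)-\mu+\varepsilon_n\ \ge\ \frac\mu4X+\beta\int_0^\tau2tW(U_t)\,dt .
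\end{equation}
The right hand side is nonnegative, which proves \eqref{lower}.

\smallskip
\emph{Selection.} Take $v$ with $Q_P(v)\le\lb(P)+\varepsilon_n$. By \eqref{remainder} there is $t\in(0,\tau)$, not a nodal value of $v$, such that $U=U_t$ satisfies
\[
|P\setminus U|+W(U)\le C\omega.
\]
Applying \eqref{rel} to each connected component $V$ of $U$, we get
\[
2\gamma\sqrt\pi\sum_V\sqrt{|V|}\le\lex(U)+2\lin(U)\le2\pi\gamma+C\omega .
\]
On the other hand $\sum_V|V|\ge\pi-C\omega$. Hence the largest component has area at least $(\pi-C\omega)^2/(\sqrt\pi+C\omega)^2\ge\pi-C\omega$.

Since $t$ is not a nodal value, the outer boundary of this component is a simple closed polygonal line. Let $A$ be its interior. Then $A\subset P$, because $P$ is a Jordan domain, and $\partial A\subset\partial U$. Now \eqref{A} follows from \eqref{W}.
\end{proof}

Combining \eqref{lower} for $P=P_n$ with Lemma \ref{upper}, we record that
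\begin{equation}\label{Lmu}
|\Lambda-\mu|\le C\beta^2n^{-4}.
\end{equation}

\medskip
\noindent{\bf Step 2.} We pass from $A$ back to $P$. Let $D(P)=\Per(P)-2\pi\gamma$, which is nonnegative by Lemma \ref{wulff}.

\begin{proposition}\label{global}
Every $n$-gon $P$ of area $\pi$ satisfies
\[
\lb(P)-\Lambda\ge-C\beta^2n^{-4}+c\beta b^{-2}\cdot
\begin{cases}
\min\{D(P),1\}&\mbox{if $P$ is convex,}\\
n^{-3}&\mbox{if $P$ is not convex.}
\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{Lmu}, $\lb(P)-\Lambda\ge\beta b^{-2}\omega-C\beta^2n^{-4}$. So we must bound $\omega$ from below, and we may assume that $\omega$ is smaller than a suitable absolute constant. Let $A$ be given by Proposition \ref{selection}.

\smallskip
\emph{Convex polygons.} The convex hull of $A$ lies in $P$, has area at least $1$, and has perimeter at most $C$. It therefore contains a disc $B_c+x_0$. As $P$ is convex and has area $\pi$, it is contained in $B_C+x_0$. The divergence theorem for the field $x-x_0$ on $P\setminus A$ gives
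\[
c\,\Hm(\partial P\setminus\partial A)\le2|P\setminus A|+C\lin(A)\le C\omega .
\]
Hence $\Per(P)\le\Per(A)+C\omega$, and $D(P)\le C\omega$.

\smallskip
\emph{Polygons which are not convex.} Let $P$ have $k$ sides, so that $4\le k\le n$. Let $e_1,\dots,e_k$ be their unit tangent vectors, in counterclockwise order, numbered so that the vertex between the first two sides is reflex. This means $e_1\wedge e_2<0$.

Divide the positively oriented curve $\partial A$ into segments, each of which either lies on one side of $P$ or has its relative interior in $P$. Since $A\subset P$ are Jordan domains, their common boundary points occur in the same cyclic order on both boundaries. Indeed, three such points can be joined by disjoint arcs in $A$ to a point of $A$, and the order of the arcs around that point determines both orders. We can thus list the segments as vectors $d_1,\dots,d_M$, following $\partial A$, so that those on the first side of $P$ come before those on the second side, and so on.

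For any list of vectors put $\mathcal S=\frac12\sum_{i<j}d_i\wedge d_j$. When the vectors add up to zero, $\mathcal S$ is the signed area of the corresponding closed line. For our list, $\mathcal S=|A|$. We modify the list in three ways.
\begin{enumerate}
\item Delete the segments interior to $P$, and merge those lying on the same side. This changes $\mathcal S$ by at most $\frac12\lin(A)\Per(A)$. It leaves vectors $y_1,\dots,y_k$, with $y_j$ a nonnegative multiple of $e_j$, such that $\sum|y_j|=\lex(A)$ and $|\sum y_j|\le\lin(A)$.
\item Replace the pair $y_1,y_2$ by $y_1+y_2$. The total length does not increase, and $\mathcal S$ changes by $-\frac12y_1\wedge y_2\ge0$.
\item Subtract $\sum y_j$ from the last vector. The length increases by at most $\lin(A)$, and $\mathcal S$ changes by at most $\frac12\lin(A)\Per(A)$.
\end{enumerate}
The result is a closed line with at most $n-1$ edges, of length at most $\Per(A)$, and of signed area at least $|A|-\lin(A)\Per(A)\ge\pi-C\omega$. By Lemma \ref{wulff}(ii) and \eqref{A},
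\[
2\pi\gamma_n+C\omega\ge2\pi\gamma_{n-1}(1-C\omega).
\]
In view of \eqref{gamma}, this gives $\omega\ge cn^{-3}$.
\end{proof}

\medskip
\noindent{\bf Step 3.} We first introduce coordinates near $P_n$. Consider a convex polygon with exactly $n$ sides, lying on the lines $x\cdot(\cos\phi_j,\sin\phi_j)=p_j$. The outer normals are ordered counterclockwise, indices are taken modulo $n$, and $\theta_j=\phi_{j+1}-\phi_j\in(0,\pi)$ are the exterior angles. The foot of the perpendicular from the origin divides the $j$-th side into two parts, of signed lengths
\begin{equation}\label{s}
s_j^+=p_j\tan\frac{\theta_j}2+\frac{p_{j+1}-p_j}{\sin\theta_j},\qquad
s_j^-=p_j\tan\frac{\theta_{j-1}}2+\frac{p_{j-1}-p_j}{\sin\theta_{j-1}} .
\end{equation}
The perimeter $\sum(s_j^++s_j^-)$ and the area $\frac12\sum p_j(s_j^++s_j^-)$ are
\[
L_\theta(p)=\sum_j(p_j+p_{j+1})\tan\frac{\theta_j}2,\qquad
S_\theta(p)=\sum_j\Big(\frac{p_j^2+p_{j+1}^2}2\tan\frac{\theta_j}2-\frac{(p_{j+1}-p_j)^2}{2\sin\theta_j}\Big).
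\]
Put $T=\sum\tan(\theta_j/2)$. If the same number $t$ is added to all the $p_j$, then
\begin{equation}\label{shift}
L_\theta(p+t)=L_\theta(p)+2tT,\qquad S_\theta(p+t)=S_\theta(p)+tL_\theta(p)+t^2T .
\end{equation}

Let $Z$ be the space of $z=(\delta,\rho)\in\mathbb C^n\times\mathbb C^n$ with $\sum\delta_j=\sum\rho_j=0$, normed by
\[
\|z\|^2=\frac1n\sum_j|\delta_j|^2+n\sum_j|\rho_{j+1}-\rho_j|^2 .
\]
To a small $z\in Z$ we associate
\[
\theta_j=2\alpha+\delta_j,\qquad\hat\rho=\rho-\frac{L_\theta(\rho)}{2T},\qquad
\kappa=\Big(\frac\pi{T+S_\theta(\hat\rho)}\Big)^{1/2},\qquad p_j=\kappa(1+\hat\rho_j),
\]
and the numbers $s_j^\pm$ given by \eqref{s}. By \eqref{shift}, $S_\theta(p)=\pi$ and $L(z):=L_\theta(p)=2\kappa T$.

The polygon $P_n$ is the union of $2n$ right triangles $\Delta$, each spanned by the origin, the midpoint of a side, and an endpoint of that side. We use them to label the $2n$ pairs $(p_j,s_j^\pm)$ as $(p_\Delta,s_\Delta)$. Then
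\begin{equation}\label{sums}
\sum_\Delta s_\Delta=L(z),\qquad\sum_\Delta p_\Delta s_\Delta=2\pi .
\end{equation}

\begin{lemma}\label{chart}
Let $r_n=c_*n^{-3/2}$, where $c_*$ is a small absolute constant.

{\rm (i)} The quantities above are holomorphic in the ball $\|z\|\le r_n$, and there
\[
|p_\Delta-p_*|\le C\|z\|,\qquad|L(z)-2\pi\gamma|+\frac1n\sum_\Delta|s_\Delta-s_*|^2\le C\|z\|^2\le1,
\]
\[
|p_\Delta/p_*-1|\le\tfrac1{10},\qquad|s_\Delta/s_*-1|\le\tfrac1{10}.
\]
For real $z$ they define a convex $n$-gon $P(z)$ of area $\pi$ and perimeter $L(z)$, and $P(0)=P_n$.

{\rm (ii)} Every convex $n$-gon $P$ of area $\pi$ with $D(P)\le cn^{-3}$ is congruent to $P(z)$ for a real $z$ in this ball, with $\|z\|^2\le CD(P)$.
\end{lemma}

\begin{proof}
(i) We have $|\delta_j|\le c_*/n$, $|\rho_{j+1}-\rho_j|\le c_*/n^2$ and $|\rho_i-\rho_j|\le\|z\|$. Consequently $|\sin\theta_j|\ge c/n$ and
\[
\tan\frac{\theta_j}2=\tan\alpha+\frac{\delta_j}{2\cos^2\alpha}+O\Big(\frac{|\delta_j|^2}n\Big).
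\]
Since $\sum\delta_j=0$, we get $T=\pi\gamma^2+O(\|z\|^2)$. It follows in turn that
\[
\hat\rho_j=O(\|z\|),\quad S_\theta(\hat\rho)=O(\|z\|^2),\quad\kappa=p_*+O(\|z\|^2),\quad L(z)=2\pi\gamma+O(\|z\|^2).
\]
By \eqref{s}, $|s_j^+-s_*|\le C(\|z\|/n+|\delta_j|+n|\rho_{j+1}-\rho_j|)$, and similarly for $s_j^-$. This proves the estimates. For real $z$ all the $p_\Delta,s_\Delta$ are positive, so the right triangles with these legs fit together around the origin into a convex polygon with exterior angles $\theta_j$.

(ii) By Lemma \ref{wulff} and \eqref{gamma}, $P$ has exactly $n$ sides. Put $\bar p=\Per(P)/(2T)$. Let $h$ be the continuous $2\pi$-periodic function with $h(\phi_j)=p_j-\bar p$ and $h''+h=0$ between consecutive $\phi_j$. Integration on each interval gives
\[
\int_0^{2\pi}h=L_\theta(p-\bar p)=0,\qquad E:=\frac12\int_0^{2\pi}(h'^2-h^2)=-S_\theta(p-\bar p).
\]
Moving the origin adds to $h$ an arbitrary combination of $\cos\phi$ and $\sin\phi$. We choose the origin so that $h$ is orthogonal to both. Fourier expansion then gives $E\ge\frac38\int h'^2$.

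By \eqref{shift}, $\pi=\bar p^2T-E$. Equivalently,
\[
\Per(P)^2-(2\pi\gamma)^2=4\pi(T-\pi\gamma^2)+4TE .
\]
The second derivative of $\tan(\theta/2)$ is at least $\theta/4$ on $(0,\pi)$. With $\delta_j=\theta_j-2\alpha$, Taylor's formula yields $T-\pi\gamma^2\ge\frac\alpha6\sum\delta_j^2$. Therefore
\[
\frac1n\sum_j\delta_j^2+\int_0^{2\pi}h'^2\le CD(P),\qquad T\le C.
\]
In particular $\theta_j\le C/n$ and $\bar p\ge c$. By the Cauchy-Schwarz inequality, $n\sum(p_{j+1}-p_j)^2\le CD(P)$. Let $\rho$ be $p/\bar p$ minus its arithmetic mean. Then $\hat\rho=p/\bar p-1$ and $\kappa=\bar p$, so $z=(\delta,\rho)$ has the required properties.
\end{proof}

From now on we assume \eqref{range}, that is,
\[
\eta:=\beta b^{12}/n\le c_0,
\]
where $c_0$ is as small as the argument requires. The next lemma replaces $\lb(P(z))-\Lambda$ by a quantity that is easy to estimate for complex $z$.

\begin{lemma}\label{holo}
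There is a holomorphic function $F$ on the ball $\|z\|\le r_n$, invariant under cyclic shifts of the indices, such that $F(0)=0$ and
\begin{equation}\label{Fbound}
|F(z)|\le C\beta b^3n^{-3}.
\end{equation}
For real $z$, and for some absolute $c_1>0$, it satisfies
\begin{gather}
F(z)\ge c_1\beta b^{-2}\big(L(z)-2\pi\gamma\big)-C\beta^2n^{-4},\label{Flow}\\
\lb(P(z))-\Lambda\ge c\min\{F(z),b^{-2}\}\qquad\mbox{if }F(z)\ge0.\label{Fback}
\end{gather}
\end{lemma}

\begin{proof}
\emph{A family of bilinear forms.} Consider the entire functions
\[
a(t)=J_0(\sqrt{\Lambda t})^2,\qquad a_0(t)=J_0(\sqrt{\mu t})^2,\qquad q(p,y)=\beta a(p^2+y^2)+p\,a'(p^2+y^2).
\]
By \eqref{Lmu} and \eqref{range}, $\Lambda\le C\min\{\beta,1\}$. Hence $q$ and its derivatives up to order four are $O(\beta)$ for $|p|,|y|\le2$. The Robin condition on the disc reads $\gamma\beta a_0(1)+a_0'(1)=0$. With \eqref{gamma} and \eqref{Lmu} it gives
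\[
q(1,0)=O(\beta n^{-2}+b\beta^2n^{-4})=O(\beta n^{-2}).
\]
Since $q$ is even in $y$, we deduce that for $\|z\|\le r_n$
\begin{equation}\label{q}
|q(p_\Delta,y)|\le C\beta n^{-3/2}\qquad\mbox{whenever }|y|\le|s_\Delta| .
\end{equation}

On each triangle we use orthonormal coordinates in which $\Delta=\{0<x<p_*,\ 0<y<xs_*/p_*\}$, and we write $\xi=p_\Delta/p_*$, $\sigma=s_\Delta/s_*$. For $w,f\in H^1(P_n;\mathbb C)$ define
\begin{align*}
\Bz(w,f)=\sum_\Delta\bigg[&\int_\Delta a(\xi^2x^2+\sigma^2y^2)\Big(\frac\sigma\xi w_xf_x+\frac\xi\sigma w_yf_y\Big)dx\,dy\\
&+\sigma\int_0^{s_*}q(p_\Delta,\sigma y)\,w(p_*,y)f(p_*,y)\,dy\bigg].
\end{align*}
This symmetric bilinear form depends holomorphically on $z$.

On $\Delta$ we have $\xi^2x^2+\sigma^2y^2=x^2+O(n^{-3/2})$, and $a_0(x^2)\ge cb^{-2}$ by Lemma \ref{disc}. Therefore
\begin{equation}\label{weight}
\Big|\frac{a(\xi^2x^2+\sigma^2y^2)}{a_0(x^2)}-1\Big|\le C\beta b^2n^{-3/2}\le\frac1{10}.
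\end{equation}
Let $H_0\subset H^1(P_n;\mathbb C)$ be the subspace of functions with mean value zero. The Poincar\'e and trace inequalities hold on $H_0$ with absolute constants, because $P_n$ is convex and $B_{1/2}\subset P_n\subset B_2$. From \eqref{q}, \eqref{weight} and Lemma \ref{chart}(i) we obtain, for $f\in H_0$,
\begin{equation}\label{coercive}
\operatorname{Re}\Bz(f,\bar f)\ge cb^{-2}\|f\|_{H^1}^2,\qquad|\Bz(1,f)|\le C\beta n^{-3/2}\|f\|_{H^1}.
\end{equation}
By the Lax-Milgram lemma there is a unique $f_z\in H_0$ with $\Bz(f_z,\cdot)=\Bz(1,\cdot)$ on $H_0$. It is holomorphic in $z$, and $\|f_z\|_{H^1}\le C\beta b^2n^{-3/2}\le C\eta$. We define
\[
G(z)=\Bz(1,1),\qquad F(z)=G(z)-\Bz(1,f_z).
\]
A cyclic shift of the indices amounts to a rotation of $P_n$, so it leaves $F$ unchanged. By \eqref{coercive},
\begin{equation}\label{FG}
|F(z)-G(z)|\le C\beta^2b^2n^{-3}.
\end{equation}

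\smallskip
\emph{Real values of $z$.} The maps $(x,y)\mapsto(\xi x,\sigma y)$, from each $\Delta$ to the corresponding triangle of $P(z)$, form a piecewise linear homeomorphism $P_n\to P(z)$. Denote by $\tilde w$ the function on $P(z)$ corresponding to a real $w\in H^1(P_n)$.

The function $u_0=J_0(\sqrt\Lambda\,|\cdot|)$ solves $-\Delta u_0=\Lambda u_0$, and it is positive on $\overline{P(z)}$ by \eqref{weight}. An integration by parts and a change of variables give the usual ground state identity
\begin{equation}\label{gs}
Q_{P(z)}(u_0\tilde w)-\Lambda M(w)=\Bz(w,w),\qquad M(w):=\int_{P(z)}u_0^2\tilde w^2 .
\end{equation}
If $w$ has mean value $1$ and $w_z=1-f_z$, then
\begin{equation}\label{square}
\Bz(w,w)=F(z)+\Bz(w-w_z,w-w_z)\ge F(z)+cb^{-2}\|w-w_z\|_{L^2}^2 .
\end{equation}
So $F(z)$ is the minimum of $\Bz(w,w)$ among such functions.

For $z=0$, the form \eqref{gs} is nonnegative and vanishes when $u_0w$ is the first eigenfunction of $P_n$. This shows that $F(0)=0$.

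Next, $c\le M(w_z)\le C$, since $\|f_z\|_{L^2}\le C\eta$. By \eqref{gs}, $F(z)\ge(\lb(P(z))-\Lambda)M(w_z)$. Thus \eqref{Flow} follows from Proposition \ref{global}.

Finally, choose $w$ with mean value $1$ such that $u_0\tilde w$ is a first eigenfunction of $P(z)$, and put $Y=\|w-w_z\|_{L^2}^2$. Then $M(w)\le C(1+Y)$. If $F(z)\ge0$, then \eqref{gs} and \eqref{square} give
\[
\lb(P(z))-\Lambda\ge\frac{F(z)+cb^{-2}Y}{C(1+Y)},
\]
which implies \eqref{Fback}.

\smallskip
\emph{Complex values of $z$.} We have $G(z)=\sum_\Delta\int_0^{s_\Delta}q(p_\Delta,y)\,dy$. Here $p_\Delta-p_*=O(n^{-3/2})$ and $y=O(n^{-1})$. Expanding $q$ at $(p_*,0)$, we get
\[
q(p_\Delta,y)=q_0+q_1(p_\Delta-p_*)+q_2y^2+O(\beta n^{-3}),
\]
with coefficients $q_i=O(\beta)$ independent of $z$. By \eqref{sums},
\[
G(z)=q_0L(z)+q_1\big(2\pi-p_*L(z)\big)+\frac{q_2}3\sum_\Delta s_\Delta^3+O(\beta n^{-3}).
\]
Lemma \ref{chart}(i) gives $L(z)=L(0)+O(n^{-3})$, and also
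\[
\sum_\Delta(s_\Delta^3-s_*^3)=3s_*^2\big(L(z)-L(0)\big)+\sum_\Delta(s_\Delta+2s_*)(s_\Delta-s_*)^2=O(n^{-3}).
\]
Hence $G(z)-G(0)=O(\beta n^{-3})$. Together with \eqref{FG} and $F(0)=0$, this proves \eqref{Fbound}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Note that $\beta b^2n^{-4}=\eta b^{-10}n^{-3}$. If $P$ is not convex and $c_0$ is small, the error term in Proposition \ref{global} is at most half of the main term, and \eqref{quant} follows. The same happens if $P$ is convex and $D(P)\ge C_2\eta b^{-10}n^{-3}$, for a large absolute constant $C_2$.

In the remaining case, Lemma \ref{chart}(ii) allows us to write $P=P(z)$ with $z$ real and
\begin{equation}\label{zsmall}
\|z\|^2\le CD(P)\le C\eta b^{-10}r_n^2 .
\end{equation}
If $z=0$ there is nothing to prove. Otherwise we introduce the holomorphic function
\[
\Phi=F-c_1\beta b^{-2}(L-2\pi\gamma).
\]
It vanishes at the origin. Its differential at the origin is a linear form on $Z$ which is invariant under cyclic shifts. The average of the $n$ shifts of any element of $Z$ is zero, so this differential vanishes too.

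For $|t|\le1$ put
\[
\varphi(t)=\frac{n^3}{\beta b^3}\,\Phi\Big(t\,\frac{r_nz}{\|z\|}\Big).
\]
By \eqref{Fbound} and Lemma \ref{chart}(i), $|\varphi|\le C$ on the unit disc. Cauchy's estimates then give
\[
\varphi(t)=\varphi_2t^2+O(|t|^3)\qquad\mbox{for }|t|\le\tfrac12,
\]
with $\varphi_2$ real. On the other hand, for real $t$ inequality \eqref{Flow} says that
\[
\varphi(t)\ge-\frac{C\beta}{b^3n}=-Ct_*^3,\qquad\mbox{where }t_*=\eta^{1/3}b^{-5}.
\]
Taking $t=t_*$, we find $\varphi_2\ge-Ct_*$. Consequently
\[
\varphi(t)\ge-Ct_*t^2\qquad\mbox{for }0\le t\le t_* .
\]
By \eqref{zsmall}, $\|z\|/r_n\le C\eta^{1/2}b^{-5}\le t_*$. We may therefore take $t=\|z\|/r_n$, and we obtain
\[
\Phi(z)\ge-C\beta b^3t_*\|z\|^2\ge-C\eta^{1/3}\beta b^{-2}D(P).
\]
For $c_0$ small, this gives $F(z)\ge\frac12c_1\beta b^{-2}D(P)$. Since $\beta D(P)\le1$, inequality \eqref{quant} follows from \eqref{Fback}.

If equality holds in \eqref{PS}, then \eqref{quant} shows that $P$ is convex and $D(P)=0$. By Lemma \ref{chart}(ii), $P$ is congruent to $P_n$.
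\end{proof}

\section{Further remarks}

The lower bound of Step 1 is explicit and needs no restriction on the parameters. For all $n\ge3$, all $\beta>0$ and every $n$-gon $P$ of area $\pi$,
\[
\lb(P)\ge\lambda_{1,\gamma_n\beta}(B_1)-\beta^2(1-\gamma_n^{-2})\tan^2\frac\pi n .
\]
By \eqref{Lmu}, the regular polygon attains this bound up to $O(\beta^2n^{-4})$. In particular, \eqref{PS} always holds up to an error of this size. In the range \eqref{range}, Theorem \ref{main} also gives $\lb(P_{n-1})>\lb(P_n)$ for $n\ge4$.

The gap for polygons which are not convex has the right order in both $n$ and $\beta$. To see this, push the midpoint of one side of $P_{n-1}$ slightly inwards and restore the area. This produces $n$-gons which are not convex and whose eigenvalues tend to $\lb(P_{n-1})$. The derivative of $\lambda_{1,t}(B_1)$ at $t=\gamma\beta$ is the boundary integral of the squared normalized eigenfunction, which is $O(b^{-2})$ by Lemma \ref{disc}. By concavity in $t$, together with \eqref{gamma} and \eqref{Lmu},
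\[
\lb(P_{n-1})-\lb(P_n)\le C\beta b^{-2}n^{-3}+C\beta^2n^{-4}.
\]
Under \eqref{range} the second term is dominated by the first.

No compactness argument is used, so $c_0$ could be computed. We have made no attempt to optimize it, or the exponent $12$ in \eqref{range}. Some restriction of this kind is inherent in the method, however. The weight $\beta(1+\beta)^{-2}$ of the perimeter deficit tends to zero as $\beta\to\infty$, just as the corresponding constant does in \cite{BFNT}, while the error $\beta^2n^{-4}$ grows. Proving \eqref{PS} for a fixed $n$ and all $\beta$ will require a different argument.

\end{document}
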